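\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caQ}{{\mathcal Q}}
\newcommand{\sfc}{{\mathsf c}}
\newcommand{\sfs}{{\mathsf s}}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Kac-Ward formula for planar Ising models without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{82B20; 82B23; 82B44}

\begin{abstract}
We prove that the free energy of the Ising model on the triangular lattice is given by the determinant of the infinite Kac-Ward operator, for all ergodic integrable couplings of arbitrary signs. This includes the Edwards-Anderson spin glass at every temperature. We characterise the sequences of planar graphs on which this formula holds for all couplings. Cylinders are exceptions; we find their exact correction term, which is needed even for constant couplings. We also give the optimal bound on the density of small singular values, and an ergodic planar model with latent heat.
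\end{abstract}

\maketitle

\section{Introduction}

The free energy of the two-dimensional Ising model was found by Onsager \cite{Ons} for the square lattice and by Houtappel \cite{Hou} for the triangular lattice. Kac and Ward \cite{KW} proposed to obtain it from a determinant. Their identity holds for every finite planar graph and all couplings; modern proofs are in \cite{Cim,KLM,CCK,AWa}. The passage to infinite volume is a separate problem. For periodic ferromagnets we refer to \cite{KLM,AWa,Li,CDC}. Athanasopoulos and Ueltschi \cite{AU} treated the triangular lattice with three constant couplings of any signs, and de Tili\`ere and Rey \cite{dTR} recently studied a class of periodic frustrated models. These works reach the free energy through periodicity and the Fourier transform.

Without periodicity the Fourier integral has a natural substitute, the Fuglede-Kadison determinant \cite{FK} of the Kac-Ward operator of the infinite graph. Spectral expressions for the free energy of random-bond models are common in physics, see \cite{MW,MC,Son}, but we know of no proof of this formula for general disorder. The distribution of singular values does converge. However, the logarithm is unbounded at zero, so only one inequality follows. This is a case of the determinant approximation problem \cite{Luc}, which Lyons solved for spanning trees \cite{Lyo}. General estimates in the style of Craig and Simon \cite{CS} bound the fraction of singular values below $\eps$ by $C/|\log\eps|$, which is just too weak. The difficulty is real: frustration produces exponentially small singular values, and on some graphs the formula is false.

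Our aim is to determine when the formula holds. We prove it on the triangular lattice for all ergodic couplings with a first moment, a condition that is necessary for the free energy to be finite. This extends \cite[Theorem 2.1 (b)]{AU} to random, quasi-periodic and diluted couplings. For general planar graphs we show that the formula holds for all couplings if and only if the dual graphs are not one-dimensional, in a precise sense. On the cylinder we compute the correction. It shows that \cite[Theorem 2.1 (a)]{AU} needs an additional term for odd circumference and some negative couplings.

The idea is that a regularised determinant is a sum of squares of Pfaffian minors. These minors are the order-disorder correlations of Kadanoff and Ceva \cite{KC}, see \cite{CCK,AWa}. Each is controlled by the length of the disorder lines needed to pair up its points. A heuristic link between very small eigenvalues and well-placed defects appears in \cite{MDH}. We do not obtain closed expressions for random couplings, and we do not decide whether the free energy of the spin glass is analytic.

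The results are stated in Section \ref{sec model}, which also contains the example with latent heat. The formula is derived in Section \ref{sec KW}, and the cylinder is treated in Section \ref{sec cyl}.

\section{The Ising model with non-periodic couplings}
\label{sec model}

\subsection{The free energy}

Let $G=(V,E)$ be a finite graph with real couplings $(J_e)$. We absorb the inverse temperature in $J$ and write $x_e=\tanh J_e$, and $\sigma_e=\sigma_u\sigma_v$ for $e=\{u,v\}$. The partition function is
\begin{equation}
\label{Z}
Z=\sum_{\sigma\in\{\pm1\}^V}\e{\sum_eJ_e\sigma_e}=2^{|V|}\Bigl(\prod_e\cosh J_e\Bigr)\tZ,
\qquad \tZ=\sum_{\Gamma\subset E:\,\partial\Gamma=\emptyset}x^\Gamma .
\end{equation}
Here $x^\Gamma=\prod_{e\in\Gamma}x_e$, and $\partial\Gamma$ is the set of vertices of odd degree in $\Gamma$.

Let $G$ be drawn in the plane with smooth edges that leave each vertex in distinct directions. For directed edges we write $h\triangleright h'$ if $h'$ starts where $h$ ends and is not the reverse $\bar h$. Let $\measuredangle(h,h')\in(-\pi,\pi)$ be the turning angle from $h$ to $h'$, and $\measuredangle(h)$ the rotation of the tangent along $h$. The Kac-Ward matrix is
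\begin{equation}
\label{A}
A=1-DKD,\qquad K_{h,h'}=1_{h\triangleright h'}\,\e{\frac\ii2(\measuredangle(h)+\measuredangle(h,h'))},
\end{equation}
where $D$ is diagonal with $D_{h,h}=D_{\bar h,\bar h}=\sqrt{x_h}$ (principal root).

The triangular lattice is $\bbZ^2$ with edges in the directions $(1,0)$, $(0,1)$, $(1,1)$. Let $J_1,J_2,J_3$ be the couplings of these three edges at the origin. We say that random couplings are \emph{ergodic} if their law is invariant and ergodic under translations. With $\Lambda_L=\{1,\dots,L\}^2$, the free energy is $f=-\lim_{L\to\infty}L^{-2}\log Z_{\Lambda_L}$. We use free boundary conditions; for integrable couplings any other choice changes $\log Z_{\Lambda_L}$ by $o(L^2)$.

Eq.\ \eqref{A} defines a bounded operator on the $\ell^2$ space of the directed edges of the infinite lattice. Its distribution of singular values is the probability measure $\nu$ given by
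\begin{equation}
\label{nu}
\int\varphi\,\dd\nu=\frac16\sum_{h\text{ starts at }0}\bbE\,\bigl\langle\delta_h,\varphi\bigl(\sqrt{A^*A}\bigr)\delta_h\bigr\rangle .
\end{equation}
The Fuglede-Kadison determinant of $A$ is $\exp\int\log s\,\dd\nu(s)$.

\begin{theorem}
\label{thm plane}
For all ergodic real couplings with $\bbE|J_i|<\infty$, the logarithm is $\nu$-integrable and, almost surely,
\[
f=-\log2-\sum_{i=1}^3\bbE\log\cosh J_i-3\int\log s\,\dd\nu(s).
\]
\end{theorem}

The proof is in Section \ref{sec KW}. The moment condition cannot be removed, since $\log Z_{\Lambda_L}$ is at least the sum of $|J_e|$ over the edges of any one direction. The formula expresses $f$ through local quantities at every temperature: for a constant $R\geq\|A\|$,
\[
\int\log s\,\dd\nu=\log R-\sum_{k\geq1}\frac1{2k}\int(1-s^2/R^2)^k\,\dd\nu ,
\]
and each term is a finite sum over closed paths.

For constant couplings, the Fourier transform of $A$ has determinant $F(k_1,k_2)/\prod_i\cosh^2J_i$, where
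\begin{equation}
\label{F}
F(k_1,k_2)=\prod_{i=1}^3\cosh2J_i+\prod_{i=1}^3\sinh2J_i-\sum_{i=1}^3\sinh(2J_i)\cos k_i
\end{equation}
and $k_3=k_1+k_2$; see \cite[Lemma 3.4]{AU}. Theorem \ref{thm plane} then reduces to Houtappel's formula $f=-\log2-\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\log F$.

Next we consider the cylinder $\bbZ\times\bbT_M$, where $\bbT_M=\bbZ/M\bbZ$ and $M\geq3$. Let $E_i$ consist of the vertical edges of column $i$ and of the edges between columns $i$ and $i+1$. The free energy is $f_M=-\lim_L(LM)^{-1}\log Z$, where $Z$ refers to the graph with edges $E_1\cup\dots\cup E_L$. The \emph{seam} is the set of edges between rows $M$ and $1$. We let $f_M^{\rm anti}$ be the free energy after changing the signs of the couplings on the seam.

We draw the cylinder in the plane by the conformal map $z\mapsto\e{2\pi z/M}$. Then $\measuredangle(h)$ is $2\pi/M$ times the vertical displacement of $h$. We define $\nu_M$ as in \eqref{nu}, averaging over the $6M$ directed edges that start in one column, and we set
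\[
f_M^{\rm KW}=-\log2-\frac1M\sum_{e\in E_1}\bbE\log\cosh J_e-3\int\log s\,\dd\nu_M(s).
\]
Finally, let $G_L$ be the graph with edges $E_1\cup\dots\cup E_L$, together with a pendant edge of weight $x_e=1$ at each site of its first and last columns. These extra edges are drawn in the two end faces and do not change $\tZ$. Let $A_L$ be the Kac-Ward matrix of $G_L$.

\begin{theorem}
\label{thm cyl}
Let the couplings on $\bbZ\times\bbT_M$ be integrable, and ergodic under horizontal translations.
\begin{itemize}
\item[(a)] The limit $\gamma=\lim_L\frac1L\log\|A_L^{-1}\|$ exists and is constant almost surely, and
\[
f_M=f_M^{\rm KW}+\frac\gamma M,\qquad 0\leq\frac\gamma M\leq\max\{0,f_M-f_M^{\rm anti}\}.
\]
In particular $\gamma=0$ for nonnegative couplings, and for independent symmetric couplings.
\item[(b)] For constant couplings we have, with $\widetilde\bbT_M=\frac{2\pi}M\bbT_M+\frac\pi M$,
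\begin{multline*}
f_M=-\log2-\frac1{4\pi M}\int_{-\pi}^\pi\dd k_1\sum_{k_2\in\widetilde\bbT_M}\log F(k_1,k_2)\\
+\frac{1_{M\,{\rm odd}}}M\log\max\Bigl\{1,\ \e{-2J_2}\frac{|\sinh(J_1-J_3)|}{\cosh(J_1+J_3)}\Bigr\}.
\end{multline*}
\end{itemize}
\end{theorem}

The last term is absent from \cite[Theorem 2.1 (a)]{AU}. To see that it is needed, take $M=3$ and $(J_1,J_2,J_3)=(\beta,-\beta,0)$. Each column has an unsatisfied edge, so $f_3/\beta\to-\frac43$ as $\beta\to\infty$. The first line alone gives $-2$. The proof in \cite{AU} treats two square roots of determinants as nonnegative, whereas they stand for polynomials that can have opposite signs. Their formulas for the plane and for the quantum chain are not affected. In physical terms, $\gamma>0$ signals a pair of Majorana modes at the ends of the cylinder \cite{Kit}; the role of fermion parity in random-bond models is discussed in \cite{MC}.

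\subsection{General planar graphs}

Let $G_n$ be finite connected graphs drawn in the plane without crossings, with $m_n\to\infty$ edges. There is no assumption on the degrees. Given couplings on $G_n$, let $\nu_n$ be the empirical distribution of the $2m_n$ singular values of $A$. We will see that $(\nu_n)$ is tight. We say that \emph{the Kac-Ward formula holds} if
\begin{equation}
\label{formula}
\frac1{m_n}\log\tZ_n\longrightarrow\int\log s\,\dd\nu(s)
\end{equation}
along every subsequence on which $\nu_n$ has a weak limit $\nu$. The couplings are \emph{uniformly integrable} if
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{m_n}\sum_e|J_e|1_{|J_e|>R}=0 .
\]
Let $N_n(r)$ be the largest number of faces of $G_n$ whose mutual distances in the dual graph all exceed $r$. We define
\[
\rho=\limsup_{r\to\infty}\ \limsup_{n\to\infty}\ \frac{rN_n(r)}{m_n}.
\]

\begin{theorem}
\label{thm general}
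The following are equivalent.
\begin{itemize}
\item[(i)] $\rho=0$.
\item[(ii)] The Kac-Ward formula holds for all uniformly integrable real couplings.
\item[(iii)] For every $\beta>0$, it holds for all couplings with values in $\{-\beta,\beta\}$.
\end{itemize}
\end{theorem}

We have $\rho=0$ whenever the number of edges in dual balls grows faster than linearly in the radius, uniformly in the centre and for large $n$. Long cylinders of fixed circumference have $\rho>0$.

\subsection{Small singular values}

In two dimensions the general bound $C/|\log\eps|$ improves by a full power of the logarithm, and no more.

\begin{theorem}
\label{thm dos}
There is a constant $C$ such that for all $J_0\geq2$ and $0<\eps\leq\e{-CJ_0}$,
\[
\frac1C\,\frac{J_0^2}{\log^2\eps}\leq\sup\,\nu([0,\eps])\leq C\,\frac{J_0^2}{\log^2\eps}.
\]
The supremum is over ergodic couplings on the triangular lattice with $|J_e|\leq J_0$.
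\end{theorem}

Theorems \ref{thm general} and \ref{thm dos} are proved in Section \ref{sec KW}.

\subsection{A first-order singularity}

The singularities found in \cite{Ons,AU} are logarithmic divergences of the specific heat. The free energy of Theorem \ref{thm plane} can be more singular. This contrasts with the rounding of transitions by independent disorder \cite{AWe}.

\begin{theorem}
\label{thm latent}
For every large enough $\beta_0$ there exist $\mu\in(0,1)$ and ergodic couplings with values in $\{0,1,-\mu\}$ such that $\beta\mapsto f(\beta J)$ is not differentiable at $\beta_0$.
\end{theorem}

We use two interlaced trees with thickening branches, an idea due to H\"aggstr\"om and Mester in percolation \cite{HM}.

\begin{proof}
We build rectangles $\caQ_k$, each with a left and a right \emph{bar} of thickness $k$ and of full height. Horizontal and vertical edges inside a bar have coupling 1. Couplings that are not mentioned are 0.

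Let $\caQ_1=\{0,1,2,3\}\times\{0,1\}$, with the outer columns as bars. The sites $u=(1,0)$, $v=(2,0)$, $w=(2,1)$ form a triangle with $J_{uv}=-\mu$ and $J_{uw}=J_{vw}=1$. We join $u$ to the left bar and $v$ to the right bar with coupling 1.

To get $\caQ_{k+1}$, put two copies of $\caQ_k$ side by side. Add horizontal bars of thickness $k+1$ and of full width below and above them. Join the lower bar to the two left bars, and the upper bar to the two right bars, by giving coupling 1 to all vertical edges between them. Then reflect in the diagonal, so that the lower bar becomes the left bar. The width $a_k$ and height $b_k$ satisfy $a_{k+1}=b_k+2(k+1)$ and $b_{k+1}=2a_k$, so both are of order $2^{k/2}$. There are $n=2^{k-1}$ triangles $u_iv_iw_i$ in $\caQ_k$. Without the edges of the triangles, the model consists of free spins and of two independent ferromagnets, one containing the $u_i$ and the other the $v_i$. Let $\langle\cdot\rangle$ be its Gibbs state.

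We claim that $\langle\sigma_{u_i}\sigma_{u_j}\rangle\geq\frac12$ and $\langle\sigma_{v_i}\sigma_{v_j}\rangle\geq\frac12$ for large $\beta$, uniformly in $k,i,j$. By the random-cluster representation and the comparison inequality \cite[Chapters 1 and 3]{Gri}, these correlations are at least the connection probabilities of bond percolation with parameter $1-q=\tanh\beta$. For $l\leq k$, take the left bar of the copy of $\caQ_l$ that contains $u_i$, and if $l<k$ prolong it across the next bar. This rectangle has thickness $l$ and length at most $C2^{l/2}$. Counting dual paths, it lacks an open lengthwise crossing with probability at most $C2^{l/2}\sum_{p\geq l}(3q)^p$. The sum over $l$ tends to 0 with $q$. Lengthwise crossings of consecutive rectangles intersect, and the last rectangle is the same for all $i$. The claim follows, the right bars being similar.

Summing over the spins $\sigma_{w_i}$ gives
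\[
Z_{\caQ_k}=Z^0_k(\beta)\,\bigl\langle\e{g(\beta)\Sigma}\bigr\rangle,\qquad
\Sigma=\sum_{i=1}^n\sigma_{u_i}\sigma_{v_i},\qquad g(\beta)=\tfrac12\log\cosh2\beta-\mu\beta .
\]
Here $Z_k^0$ is the partition function of $\langle\cdot\rangle$ times $(\cosh2\beta)^{n/2}$, so $\log Z_k^0$ is convex. Choose $\mu\in(0,1)$ so that $g(\beta_0)=0$; then $g'(\beta_0)>0$ by strict convexity. By the claim, $\langle|\Sigma|\rangle\geq\langle\Sigma^2\rangle/n\geq n/4$. Since $\Sigma$ is symmetric, Jensen's inequality gives $\langle\e{g\Sigma}\rangle\geq\frac12\e{|g|n/4}$. Thus $p_k=|\caQ_k|^{-1}\log Z_{\caQ_k}$ satisfies
\begin{equation}
\label{kink}
p_k(\beta_0+t)+p_k(\beta_0-t)-2p_k(\beta_0)\geq ct-2\log2/|\caQ_k|
\end{equation}
for small $t>0$, with $c>0$ independent of $k$ and $t$.

Tile the plane with uncoupled copies of $\caQ_k$ and apply a uniform random shift. This gives a translation-invariant law with $-\bbE f=p_k$. For every invariant law with $|J_e|\leq1$, the quantity $-\bbE f(\beta J)$ is within $C\beta/L$ of $L^{-2}\bbE\log Z_{\Lambda_L}$, so it is weakly continuous in the law. By \eqref{kink}, for a weak limit point the derivative of $-\bbE f$ jumps by at least $c$ at $\beta_0$. The free energies of the ergodic components are concave and 3-Lipschitz in $\beta$. By dominated convergence, one of them has a jump too.
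\end{proof}

\section{The Kac-Ward identity and its minors}
\label{sec KW}

We need the Kac-Ward identity for drawings with crossings \cite[Theorem 5.1]{AWa}; see also \cite{KLM}. Suppose that the edges avoid the vertices except at their ends, and cross transversally at finitely many points. Then, for all complex weights,
\begin{equation}
\label{KW}
\det A=\Bigl(\sum_{\Gamma:\,\partial\Gamma=\emptyset}(-1)^{{\rm cr}(\Gamma)}x^\Gamma\Bigr)^2,
\end{equation}
where ${\rm cr}(\Gamma)$ is the number of crossings within $\Gamma$. Loops, multiple edges and self-crossings are allowed, as one sees by subdividing edges.

We put $A$ in antisymmetric form, following \cite{CCK}. Let $\theta_h\in[0,2\pi)$ be the initial direction of $h$. Set $B_{g,h}=\sgn(\theta_h-\theta_g)$ if $g,h$ start at the same vertex, and $B_{g,h}=0$ otherwise. The numbers
\[
\eta_h=\exp\tfrac\ii2\bigl(\theta_h+\measuredangle(h)-\theta_{\bar h}-\pi\bigr)
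\]
equal $\pm1$ and satisfy $\eta_{\bar h}=-\eta_h$. Let $Y_{h,\bar h}=\eta_h$, the other entries being 0, and let $U={\rm diag}(\e{\ii\theta_h/2})$. If $h\triangleright h'$ then $\measuredangle(h,h')=\theta_{h'}-\theta_{\bar h}-\pi B_{\bar h,h'}$. Hence $UKU^{-1}=YB$. Since $Y^2=-1$ and $Y$ commutes with $D$,
\begin{equation}
UAU^{-1}=-YX,\qquad X=Y+DBD .
\end{equation}
The matrix $X$ is antisymmetric, with the same determinant and singular values as $A$. So $\Pf X$ equals the sum in \eqref{KW}, up to a sign that does not depend on the weights.

From now on $G$ is connected, has $m$ edges, and is drawn without crossings. For an even set $S$ of directed edges, let $P(S)$ be the Pfaffian of $X$ with the rows and columns of $S$ removed. Thus $|P(\emptyset)|=\tZ$. The first lemma is linear algebra; it is a form of the Onishi formula \cite{OY}.

\begin{lemma}
\label{lem squares}
If $s_1,\dots,s_{2m}$ are the singular values of $A$, then
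\[
\prod_{j=1}^{2m}(s_j^2+\eps^2)^{1/2}=\sum_{S\ {\rm even}}\eps^{|S|}|P(S)|^2 .
\]
\end{lemma}

\begin{proof}
Let $\omega=\frac12\sum X_{g,h}\,\delta_g\wedge\delta_h$. Then $\sum_{|S|=2k}|P(S)|^2$ is the squared norm of $\omega^{m-k}/(m-k)!$ in the exterior algebra. It is therefore invariant under $X\mapsto WXW^{\rm T}$ with $W$ unitary. Such a transformation brings $X$ to a direct sum of blocks $\bigl(\begin{smallmatrix}0&\lambda_i\\-\lambda_i&0\end{smallmatrix}\bigr)$ with $\lambda_i\geq0$ \cite{You}. Both sides are then equal to $\prod_{i=1}^m(\lambda_i^2+\eps^2)$.
\end{proof}

A \emph{join} of an even set $\Phi$ of faces is a set of edges whose dual edges have odd degree exactly at $\Phi$. Two joins of $\Phi$ differ by a cut of $G$. Given $S$, let $E_S$ be the set of edges with at least one direction in $S$, and let $S'=\{h\in S:\bar h\notin S\}$. Let $V_S$ be the set of vertices that are the endpoint of an odd number of $h\in S'$. Let $\Phi_S$ be the set of faces that lie to the left of an odd number of $h\in S'$. The sets $S',V_S,\Phi_S$ are even. The next lemma is a variant of \cite[Theorem 1.2]{CCK}.

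\begin{lemma}
\label{lem minors}
For any join $\kappa$ of $\Phi_S$,
\[
|P(S)|=\prod_{h\in S'}|x_h|^{1/2}\ \Bigl|\sum_{\Gamma\subset E\setminus E_S:\ \partial\Gamma=V_S}(-1)^{|\Gamma\cap\kappa|}x^\Gamma\Bigr| .
\]
\end{lemma}

\begin{proof}
Delete the edges of $E_S$ and pair the elements of $S'$. For each pair $\{g,h\}$ draw a new edge of weight $y$, in general position, as follows. It follows $\bar g$ up to its midpoint, turns into the face to the left of $g$, travels to the face to the left of $h$, and follows $h$ from its midpoint to its end. We identify the two directions of this edge with $\bar g$ and $\bar h$, which have the same starting points and initial directions.

The matrix $X'$ of the new graph is then indexed by the complement of $S$. It is obtained from the restriction of $X$ by replacing $x_h$ with $y$ for $h\in S'$, and by adding entries $\pm1$ between $\bar g$ and $\bar h$ for each pair. A term of $\Pf X'$ that uses one of these entries has degree less than $|S'|/2$ in $y$. So $P(S)$ equals $\prod_{h\in S'}\sqrt{x_h}$ times the coefficient of $y^{|S'|/2}$ in $\Pf X'$.

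By \eqref{KW}, this coefficient is a sum over the even subgraphs that contain all new edges. Their old edges form a set $\Gamma\subset E\setminus E_S$ with $\partial\Gamma=V_S$. Let $\kappa_0$ be the set of edges of $G$ that the travelling parts of the new curves cross an odd number of times in total. It is a join of $\Phi_S$, and the number of crossings is $|\Gamma\cap\kappa_0|$ plus a constant, modulo 2. This proves the lemma for $\kappa_0$. For another join, $\kappa\triangle\kappa_0$ is the edge boundary of a set $V'$ of vertices. Its intersection with $\Gamma$ has the parity of $|V_S\cap V'|$, which does not depend on $\Gamma$.
\end{proof}

With $\sigma_{V'}=\prod_{v\in V'}\sigma_v$, the sum in the lemma is equal to
\begin{equation}
\label{spin}
2^{-|V|}\sum_\sigma\sigma_{V_S}\prod_{e\notin E_S}\bigl(1+(-1)^{1_{e\in\kappa}}x_e\sigma_e\bigr).
\end{equation}
For weights in $[-1,1]$ we get $|P(S)|\leq2^m$. For $x_e=\tanh J_e$, both $1$ and $1-x_e\sigma_e$ are at most $\e{2|J_e|}(1+x_e\sigma_e)$. Therefore
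\begin{equation}
\label{key}
|P(S)|\leq\tZ\,\exp\Bigl(2\sum_{e\in\kappa\cup E_S}|J_e|\Bigr).
\end{equation}

We can now identify what the infinite-volume determinant computes in general. It is the largest partition function that can be reached by inserting a vanishing density of defects.

\begin{proposition}
\label{prop defects}
Let $G_n$ be connected plane graphs with $m_n\to\infty$ and with weights in $[-1,1]$. Then $(\nu_n)$ is tight. Suppose that $\nu_n\to\nu$ and let $I=\int\log s\,\dd\nu\in[-\infty,\infty)$.
\begin{itemize}
\item[(a)] If $|S_n|=o(m_n)$, then $\limsup_nm_n^{-1}\log|P_n(S_n)|\leq I$.
\item[(b)] For every $\delta>0$, $\ I\leq\liminf_nm_n^{-1}\log\max_{|S|\leq\delta m_n}|P_n(S)|$.
\end{itemize}
\end{proposition}

\begin{proof}
The block of $B$ at a vertex of degree $d$ has eigenvalues $\ii\cot\frac{(2j-1)\pi}{2d}$, $1\leq j\leq d$. At most $2d/t$ of them exceed $t$ in modulus. Since $\|Y\|=1$ and $\|D\|\leq1$, we get $\nu_n((1+t,\infty))\leq2/t$. This gives tightness. It also shows that $I_n(\eps)=\frac12\int\log(s^2+\eps^2)\,\dd\nu_n$ converges to the same integral $I(\eps)$ for $\nu$. The latter decreases to $I$ as $\eps\to0$. By Lemma \ref{lem squares},
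\[
\e{2m_nI_n(\eps)}=\sum_S\eps^{|S|}|P_n(S)|^2 .
\]
Keeping only the term $S_n$, and letting $n\to\infty$ and then $\eps\to0$, we get (a). For $\eps<1$ the sum is at most
\[
(1+\eps)^{2m_n}\max_{|S|\leq\delta m_n}|P_n(S)|^2+\eps^{\delta m_n}16^{m_n}.
\]
If $I'$ is the right side of (b), it follows that $I\leq I(\eps)\leq\max\{I'+\eps,\ \frac\delta2\log\eps+\log4\}$. Now let $\eps\to0$.
\end{proof}

\begin{lemma}
\label{lem join}
For every integer $r\geq1$, every even set $\Phi$ of faces of $G_n$ has a join with at most $r|\Phi|+(2r+1)N_n(r)$ edges.
\end{lemma}

\begin{proof}
Take a maximal set of faces at mutual distances greater than $r$. Every face is within distance $r$ of this set. As the dual graph is connected, the set can be connected by at most $N_n(r)$ paths of length at most $2r+1$. Attach each face of $\Phi$ by a path of length at most $r$. In the resulting connected subgraph, pair the faces of $\Phi$ by paths and add these paths modulo 2.
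\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
Assume (i), and let $\nu_n\to\nu$ along a subsequence. Proposition \ref{prop defects} (a) with $S_n=\emptyset$ gives $\limsup m_n^{-1}\log\tZ_n\leq I$. For the other bound, fix $\zeta>0$. If $|S|\leq\delta m_n$, Lemma \ref{lem join} provides a join with
\[
|\kappa\cup E_S|\leq(r+1)\delta m_n+(2r+1)N_n(r).
\]
This is at most $\zeta m_n$ for large $n$, if we choose first $r$ large and then $\delta$ small. By \eqref{key} and Proposition \ref{prop defects} (b), for every $R$,
\[
I\leq\liminf_n\frac{\log\tZ_n}{m_n}+2R\zeta+\limsup_n\frac2{m_n}\sum_e|J_e|1_{|J_e|>R}.
\]
Letting $\zeta\to0$ and then $R\to\infty$, we get (ii). Note that $I$ is finite, since $\tZ_n\geq\exp(-2\sum_e|J_e|)$.

Clearly (ii) implies (iii). Suppose now that $\rho>c>0$. Along a subsequence we can find $r_n\to\infty$, with $m_n/r_n\to\infty$, and even sets $\Phi_n$ of faces at mutual distances greater than $r_n$, such that
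\[
\frac{cm_n}{2r_n}\leq|\Phi_n|\leq\frac{cm_n}{r_n}.
\]
A join of $\Phi_n$ contains $|\Phi_n|/2$ edge-disjoint dual paths that pair its faces, so it has at least $cm_n/4$ edges. Fix a join $\kappa$. Set $J_e=-\beta$ on $\kappa$ and $J_e=\beta$ elsewhere, and let $t=\tanh\beta$. For every $\sigma$, the edges with $J_e\sigma_e<0$ differ from $\kappa$ by a cut, so they form a join. Hence
\[
m_n^{-1}\log\tZ_n\leq\log2+\tfrac c4\log(1-t).
\]
For each face of $\Phi_n$, choose a directed edge with this face on its left and a different face on its right. These form a set $S_n$ with $|S_n|=o(m_n)$ and $\Phi_{S_n}=\Phi_n$. Their dual edges are vertex-disjoint and contain no cycle, so removing $E_{S_n}$ leaves $G_n$ connected. The sum in Lemma \ref{lem minors} is therefore nonempty, and its terms are $t^{|\Gamma|}>0$. So $|P_n(S_n)|\geq t^{m_n}$. By Proposition \ref{prop defects} (a), $I\geq\log t$ for every limit point of $(\nu_n)$. For large $\beta$ this contradicts \eqref{formula}, and (iii) fails.
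\end{proof}

\begin{proof}[Proof of Theorem \ref{thm plane}]
The box $\Lambda_L$ has $m_L\sim3L^2$ edges and $N_L(r)\leq C(1+L/r)^2$, so $\rho=0$. By the ergodic theorem, the couplings are almost surely uniformly integrable. The matrices $A$ are uniformly bounded, and the diagonal entries of $(A^*A)^k$ are local functions of the couplings. The ergodic theorem thus gives the convergence of all even moments of $\nu_L$, whence $\nu_L\to\nu$ almost surely. The result follows from Theorem \ref{thm general} and Eq.\ \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dos}]
We work in $\Lambda_L$. For $S\neq\emptyset$, Lemma \ref{lem join} with $r=\lceil L/\sqrt{|S|}\rceil$ gives a join with $|\kappa\cup E_S|\leq CL\sqrt{|S|}$. Let $\lambda=|\log\eps|$. By Lemma \ref{lem squares} and \eqref{key},
\[
\prod_j\Bigl(1+\frac{\eps^2}{s_j^2}\Bigr)^{1/2}\leq\sum_S\eps^{|S|/2}\,\e{4CJ_0L\sqrt{|S|}-\lambda|S|/2}\leq(1+\sqrt\eps)^{2m_L}\,\e{8C^2J_0^2L^2/\lambda}.
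\]
Each $s_j<\eps^2$ contributes a factor at least $\e\lambda$ to the left side. Since $\sqrt\eps\leq1/\lambda$, we get $\nu_L([0,\eps^2))\leq C'J_0^2/\lambda^2$. This passes to the limit $L\to\infty$, and the upper bound follows.

For the lower bound, let $\Phi$ consist of a central triangle of $\Lambda_L$ and of the outer face. Their dual distance is at least $L/3$ for large $L$. Set $J_e=-J_0$ on a join of $\Phi$ and $J_e=J_0$ elsewhere. Let $\tZ_+$ refer to the ferromagnet $J_e\equiv J_0$. The unsatisfied edges of any configuration form a join of $\Phi$, which is the disjoint union of a self-avoiding dual path between the two faces and of a cut. The low-temperature expansion therefore gives
\[
\tZ/\tZ_+\leq\sum_{p\geq L/3}(3\e{-2J_0})^p\leq\e{-J_0L/3}.
\]
Take $S=\{h,h'\}$ with $\Phi_S=\Phi$. The two vertices of $V_S$ are connected in $E\setminus E_S$ by a path with fewer than $3L$ edges. All terms in Lemma \ref{lem minors} are positive. Adding this path modulo 2 to even subgraphs, and noting that the removal of two edges divides $\tZ_+$ by at most 4, we get $|P(S)|\geq\frac14(\tanh J_0)^{3L}\tZ_+$. As $\tanh J_0\geq\e{-J_0/50}$ for $J_0\geq2$,
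\[
\|A^{-1}\|\geq|X^{-1}_{h,h'}|=|P(S)|/\tZ\geq\e{J_0L/4}
\]
for all $L$ larger than an absolute constant. Choose $L=\lceil4|\log\eps|/J_0\rceil$, tile the plane with uncoupled copies of this box, and shift at random. The law is ergodic and each box has a singular value in $[0,\eps]$. Thus $\nu([0,\eps])\geq1/(6L^2)$.
\end{proof}

\section{The cylinder}
\label{sec cyl}

For spin configurations $\tau,\tau'$ on columns $i$ and $i+1$, we define the transfer matrix
\[
T_i(\tau,\tau')=2^{-M}\prod_{e\in E_i}(1+x_e\sigma_e).
\]
Let $T_i'$ be the same matrix with the signs of $x_e$ changed on the seam. Both commute with the projection $\Pi$ onto functions that are odd under the spin flip. For transfer matrices we use the operator norm of $\ell^\infty$; it is at most $8^M$. By Kingman's theorem, the limits
\begin{gather*}
a=\lim_L\tfrac1L\log\|T_1\cdots T_L\|,\qquad a'=\lim_L\tfrac1L\log\|T'_1\cdots T'_L\|,\\
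b=\lim_L\tfrac1L\log\|T'_1\cdots T'_L\Pi\|
\end{gather*}
exist and are constant almost surely. The entries being positive, $a=\lim_L\frac1L\log\tZ_{G_L}$, which is finite. Also $b\leq a'$ and $a'-a=M(f_M-f_M^{\rm anti})$. We set $\lambda=\max\{a,b\}$.

\begin{lemma}
\label{lem upper}
Almost surely, the minors of $G_L$ satisfy
\[
\lim_{\delta\to0}\ \limsup_{L\to\infty}\ \frac1L\log\max_{|S|\leq\delta L}|P(S)|\leq\lambda .
\]
\end{lemma}

\begin{proof}
The seam is a dual path between the two end faces. Connect each face of $\Phi_S$ to this path within its own vertical strip, and then follow the path to the right end face. The sum modulo 2 is a join $\kappa$.

If $V_S$ contains the tip of a pendant edge, then $P(S)=0$. Otherwise \eqref{spin} is equal to $2^{-M}\langle1,\widehat T_1\cdots\widehat T_L1\rangle$, with the standard scalar product. Here $\widehat T_i$ is $T_i$ with the sign changes, deleted edges and inserted spins prescribed by $\kappa$, $E_S$ and $V_S$. We still have $\|\widehat T_i\|\leq8^M$.

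Divide $\{1,\dots,L\}$ into blocks of length $\ell$, the last one being possibly shorter. Call a block \emph{clean} if it is neither first nor last, and if its edges are at distance at least 3 from those of $E_S$. At most $C(|S|+1)$ blocks are not clean. Consider a clean block. If an even number of elements of $S'$ lie to its right, then $\kappa$ avoids the block and its matrices are the $T_i$. If this number is odd, then $\kappa$ coincides with the seam in the block and its matrices are the $T'_i$. In the latter case an odd number of spins have been inserted to the right of the block, so these matrices act on an odd function.

With products taken over the $j$th block, let
\[
\xi_j=\max\Bigl\{\ell\lambda,\ \log\bigl\|\textstyle\prod T_i\bigr\|,\ \log\bigl\|(\prod T'_i)\Pi\bigr\|\Bigr\}.
\]
Then $\lambda\leq\xi_j/\ell\leq M\log8$, and we have shown that
\[
\log|P(S)|\leq\sum_{j\leq L/\ell}\xi_j+C'\ell(|S|+1),
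\]
where $C'$ depends only on $M$ and $\lambda$. By the ergodic theorem, the left side in the lemma is at most $\bbE[\xi_1\,|\,\mathcal I_\ell]/\ell$, where $\mathcal I_\ell$ is the $\sigma$-algebra of events invariant under the shift by $\ell$. This variable is at least $\lambda$. Its mean tends to $\lambda$ as $\ell\to\infty$, by bounded convergence. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cyl}]
(a) Let $V_1,V_2$ be sets of sites in the first and last columns, with $|V_1|+|V_2|$ even. Let $S$ consist of their pendant edges, directed towards the cylinder. Then $V_S=V_1\cup V_2$. If $|V_1|$ is even we can take $\kappa=\emptyset$, and if it is odd we can take the seam. Lemma \ref{lem minors} gives
\begin{equation}
\label{ends}
\begin{aligned}
|P(S)|&\leq\tZ&&\text{if $|V_1|$ is even},\\
|P(S)|&=2^{-M}\bigl|\langle\sigma_{V_1},T'_1\cdots T'_L\,\sigma_{V_2}\rangle\bigr|&&\text{if $|V_1|$ is odd}.
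\end{aligned}
\end{equation}
The monomials of odd degree span the odd functions. So the maximum of the second line over $V_1,V_2$ is comparable to $\|T'_1\cdots T'_L\Pi\|$, with constants that depend only on $M$.

As in the plane, the singular values of $A_L$ have limit distribution $\nu_M$, and $G_L$ has $3ML+2M$ edges. We apply Proposition \ref{prop defects} (a) to $S=\emptyset$ and to the sets above, and we combine part (b) of that proposition with Lemma \ref{lem upper}. This yields
\[
3M\int\log s\,\dd\nu_M=\lambda,\qquad\text{so that}\qquad M(f_M-f_M^{\rm KW})=\lambda-a .
\]

It remains to see that $\gamma=\lambda-a$. The entries of $X^{-1}$ have modulus $|P(\{h,h'\})|/\tZ$. Lemma \ref{lem upper} thus gives $\|A_L^{-1}\|\leq\e{(\lambda-a+o(1))L}$. Conversely, $\|A_L^{-1}\|\geq\|A_L\|^{-1}$ is bounded below, which suffices if $b\leq a$.

For $b>a$, recall that $|P(S)|/\tZ$ is the modulus of the Pfaffian of $X^{-1}$ restricted to $S$. Take $|V_1|$ odd and expand this Pfaffian along a row that belongs to $V_1$. If the row is paired with an element of $V_2$, the entry is at most $\|A_L^{-1}\|$ and the remaining Pfaffian is at most 1, by \eqref{ends}. If it is paired within $V_1$, the entry is at most 1 and the remaining Pfaffian is of the same type with a smaller $V_1$. By induction, $|P(S)|/\tZ\leq C_M\|A_L^{-1}\|$. Maximising over $V_1,V_2$, we get $\|A_L^{-1}\|\geq\e{(b-a-o(1))L}$.

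The upper bound on $\gamma$ follows from $b\leq a'$. Finally, $a'\leq a$ for nonnegative couplings by \eqref{Z}, and $a'=a$ for independent symmetric couplings.

(b) The phases $\measuredangle(h)$ shift the vertical momenta by $\pi/M$. By \eqref{F}, the first line of the claimed formula is therefore $f_M^{\rm KW}$. Let $\sfc_i=\cosh2J_i$, $\sfs_i=\sinh2J_i$, and
\[
\alpha=\sfc_1\sfc_2\sfc_3+\sfs_1\sfs_2\sfs_3,\qquad\alpha'=\sfc_1\sfs_2\sfc_3+\sfs_1\sfc_2\sfs_3 .
\]
Then $F=u-v\cos(k_1+\phi)$ for some $\phi=\phi(k_2)$, where $u=\alpha-\sfs_2\cos k_2$ and $v=|\sfs_1+\sfs_3\e{\ii k_2}|$. We have $u>0$, since $\alpha\geq\sfc_2>|\sfs_2|$. From $\alpha\sfs_2+\sfs_1\sfs_3=\sfc_2\alpha'$ and $\alpha^2-\alpha'^2=1+\sfs_1^2+\sfs_3^2$ we get
\begin{equation}
\label{squares}
u^2-v^2=(\alpha'-\sfc_2\cos k_2)^2+\sin^2k_2 .
\end{equation}
In particular $F\geq0$, which is a direct proof of \cite[Lemma 2.3]{AU}. Integrating over $k_1$,
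\[
f_M^{\rm KW}=-\log2-\frac1{2M}\sum_{k_2\in\widetilde\bbT_M}\log\frac{u+\sqrt{u^2-v^2}}2 .
\]
By \eqref{squares}, the terms with $\sin k_2\neq0$ are real-analytic in $(J_1,J_2,J_3)\in\bbR^3$. The only other term is $k_2=\pi$, which is present exactly when $M$ is odd. For this term,
\[
\frac{u+|\alpha'+\sfc_2|}2=\max\bigl\{\e{2J_2}\cosh^2(J_1+J_3),\ \e{-2J_2}\sinh^2(J_1-J_3)\bigr\}.
\]
Replacing the maximum by its first argument turns $f_M^{\rm KW}$ into a real-analytic function on $\bbR^3$. For positive couplings this replacement changes nothing, and the function equals $f_M$ by (a). But $f_M$ is also real-analytic on $\bbR^3$, because the top eigenvalue of the transfer matrix is simple by the Perron-Frobenius theorem. So the two functions agree everywhere, which proves (b).
\end{proof}

\renewcommand{\refname}{\small References}
\end{document}
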